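\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\hb}{\widehat{\partial}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\setcounter{tocdepth}{1}
\title[Schwartz Equivalence of Quasidiscs by Length and Area]{A Length--Area Proof of the Schwartz Equivalence of Quasidiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46A11, Secondary 30C35, 30C62}

\begin{abstract}
Prywes and Shaviv proved that between any two quasidiscs there is a diffeomorphism that identifies their spaces of Schwartz functions. Their proof rests on Ahlfors' extension theorem and on Mori's theorem. We give a short proof in which no quasiconformal map appears. It starts from the three-point condition, uses one length--area estimate on the Riemann sphere, and treats bounded and unbounded quasidiscs at the same time. The same estimate yields their theorems on exteriors of quasicircles, complements of quasiarcs and circle domains.
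\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Schwartz space $\mathcal S(U)$ of an open set $U\subset\bC$ consists of the smooth functions on $U$ that decay rapidly, along with every derivative, at the boundary of $U$ and at infinity. Open sets $U$ and $V$ are Schwartz equivalent when composition with some diffeomorphism $U\to V$ is an isomorphism $\mathcal S(V)\to\mathcal S(U)$. This notion is due to Shaviv \cite{Shaviv}.

\subsection*{The problem for quasidiscs}
A simply-connected planar domain need not be Schwartz equivalent to the unit disc, by an example of Nazarov \cite[Section 7]{PS}. The main theorem of Prywes and Shaviv \cite[Theorem 4.2]{PS} is that every quasidisc is. For a bounded quasidisc they extend the Riemann map to a quasisymmetry of the plane by Ahlfors' theorem, apply Mori's theorem to see that it is bi-H\"older, and prove that conformal bi-H\"older maps between bounded domains preserve Schwartz functions. For an unbounded quasidisc they need in addition the M\"obius invariance both of Schwartz spaces and of the class of quasidiscs. We know of no other proof in the literature.

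\subsection*{Main results}
We give new proofs of the following statements.
\begin{enumerate}
\item Every conformal map between two quasidiscs, bounded or not, is a Schwartz equivalence. Hence all quasidiscs are Schwartz equivalent (Theorem \ref{thm-main}).
\item The exterior of a bounded quasicircle and the complement of a bounded quasiarc are Schwartz equivalent to $\bC\setminus\overline\bD$. The complement of an unbounded quasiarc is Schwartz equivalent to $\bD$ (Corollary \ref{cor-arcs}).
\item A domain bounded by countably many points and finitely many quasicircles, at most one of them unbounded, is Schwartz equivalent to a circle domain (Corollary \ref{cor-koebe}).
\end{enumerate}
Beyond calculus, the proof of (1) uses only Cauchy's estimates, the Jordan curve theorem and the Riemann mapping theorem. The conformal map is never extended, not even to the boundary. Statements (2) and (3) are short consequences of the same argument. In \cite{PS} they require the measurable Riemann mapping theorem and an extension theorem for multiply-connected domains.

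The idea is as follows. Let $\delta_U$ be the chordal distance to the complement of $U$ in the sphere. This one function governs decay both at the boundary and at infinity. So a conformal map $\phi\colon U\to V$ is a Schwartz equivalence as soon as each of $\delta_U$ and $\delta_V\circ\phi$ is bounded below by a multiple of a power of the other. We obtain one such bound by integrating over the circles around a point $z\in U$ whose radius exceeds $\delta_U(z)$. Because that argument assumes nothing about $U$, it applies equally to $\phi^{-1}$ and gives the other bound.

\subsection*{H\"older estimates and other earlier work}
Estimates like our Proposition \ref{prop-key} are well known, and so is the length--area method. Closing up a short crosscut with a small piece of the boundary is a step in the usual proof of Carath\'eodory's theorem \cite[Chapter 2]{Po}. Warschawski \cite{Wa} derived H\"older continuity of Riemann maps from a condition on crosscuts; see also N\"akki and Palka \cite{NP}. Koskela, Onninen and Tyson \cite{KOT} proved H\"older estimates with no assumption on the source domain, for targets that satisfy a quasihyperbolic boundary condition.

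The four-point inequality in Lemma \ref{lem-quasicircle} goes back to Ahlfors \cite{Ah}. Lemma \ref{lem-norms} is a variant of \cite[Proposition 3.2.2]{Shaviv}, and viewing rapid decay as flatness at a point of the sphere is an idea of Schwartz \cite{Sch}. The use of Cauchy's estimates and the chain rule in Lemma \ref{lem-pullback} follows \cite[Section 3]{PS}. None of these results is assumed below. Our contribution is the direct and symmetric argument that leads from the definition of a quasidisc to the theorem.

\subsection*{Structure of this paper}
Section \ref{sec-prelim} contains the definitions and rewrites them in the chordal metric. Section \ref{sec-main} proves the main theorem. Section \ref{sec-other}, which is not needed for it, deduces (2) and (3).

\subsection*{Notation}
We identify $\bC$ with $\bR^2$, write $\bD$ for the open unit disc, and write $f^{(k)}$ for the partial derivative of $f$ with multi-index $k$. A domain is a non-empty connected open set, and a conformal map is a holomorphic bijection. An arc is a homeomorphic image of $[0,1]$. The letter $C$ stands for positive constants that may change from line to line.

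We regard $\hC=\bC\cup\{\infty\}$ as a round sphere of diameter $1$ in $\bR^3$. With $\br z:=(1+|z|^2)^{1/2}$, the chordal metric is
\[
\chi(z,w)=\frac{|z-w|}{\br z\br w},\qquad \chi(z,\infty)=\frac1{\br z}.
\]
The symbol $\diam$ always refers to $\chi$, and $ds$ and $dA$ are spherical length and area. In polar coordinates $(r,\theta)$ about any point of the sphere, where $r\in(0,1)$ is the chordal distance to that point,
\begin{equation}\label{eq-polar}
dA=r\,dr\,d\theta,\qquad ds=r\sqrt{1-r^2}\,d\theta\le r\,d\theta\quad\text{on circles } r=\text{const}.
\end{equation}
For open $U\subset\bC$ we let $\hb U$ be the boundary of $U$ in $\hC$, and we put
\[
\delta_U(z):=\min\{\chi(z,p): p\in\hC\setminus U\}.
\]
This function is $1$-Lipschitz for $\chi$, hence also for the Euclidean metric, and it vanishes exactly off $U$. Since $\infty\notin U$, we have $\delta_U(z)\le 1/\br z\le1$.

\section{Preliminaries}\label{sec-prelim}

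\subsection*{Schwartz functions}

\begin{definition}\label{def-schwartz}
For open $U\subset\bC$, the space $\mathcal S(U)$ consists of the smooth functions $f\colon\bC\to\bR$ that are \emph{flat} (vanish with all their derivatives) at every point of $\bC\setminus U$, and for which all the norms
\[
|f|_m:=\max_{|k|\le m}\ \sup_{z\in\bC}\ \br z^m|f^{(k)}(z)|,\qquad m=1,2,\dots,
\]
are finite. These norms make $\mathcal S(U)$ a Fr\'echet space. We identify its elements with their restrictions to $U$. A diffeomorphism $\phi\colon U\to V$ is a \emph{Schwartz equivalence} if $f\mapsto f\circ\phi$ is an isomorphism of Fr\'echet spaces $\mathcal S(V)\to\mathcal S(U)$.
\end{definition}

\begin{lemma}\label{lem-norms}
A smooth function $f\colon U\to\bR$ lies in $\mathcal S(U)$ if and only if all the norms
\[
\|f\|_{U,m}:=\max_{|k|\le m}\ \sup_{z\in U}\ \delta_U(z)^{-m}|f^{(k)}(z)|,\qquad m=1,2,\dots,
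\]
are finite. These norms define the topology of $\mathcal S(U)$.
\end{lemma}

\begin{proof}
Suppose the norms are finite, and extend each $f^{(k)}$ by zero. At every $p\in\bC\setminus U$ the extension is $O(|z-p|^2)$, so it is differentiable there with zero differential. Hence the extension of $f$ is smooth and is flat off $U$. Also $|f|_m\le\|f\|_{U,m}$.

Conversely, let $f\in\mathcal S(U)$, $|k|\le m$ and $z\in U$. Pick $p\in\hC\setminus U$ with $\delta_U(z)=\chi(z,p)$. For finite $p$ we have $\br p\le\br z(1+|z-p|)$. So if $p=\infty$ or $|z-p|>1$, then
\[
\delta_U(z)\ge\tfrac12\br z^{-2}\qquad\text{and}\qquad |f^{(k)}(z)|\le\br z^{-2m}|f|_{2m}.
\]
If $|z-p|\le1$, then
\[
\delta_U(z)\ge\tfrac12|z-p|\br z^{-2}\qquad\text{and}\qquad |f^{(k)}(z)|\le C|z-p|^m\br z^{-2m}|f|_{2m},
\]
the latter by Taylor's formula at $p$, where $f$ is flat. Thus $\|f\|_{U,m}\le C|f|_{2m}$, with $C$ depending only on $m$.
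\end{proof}

\subsection*{Quasidiscs and short arcs}
We use the same definition as \cite[Definition 2.9]{PS}, namely Ahlfors' three-point condition.

\begin{definition}\label{def-quasi}
A closed set $J^0\subset\bC$ is a \emph{quasicircle} if its closure $J$ in $\hC$ is a Jordan curve and there is $M\ge1$ with the following property: for all distinct $a,b\in J^0$, one of the two arcs of $J$ with endpoints $a,b$ lies in $\bC$ and has Euclidean diameter at most $M|a-b|$. A simply-connected domain $U\subset\bC$ is a \emph{quasidisc} if $\partial U$ is a quasicircle. A subset of a quasicircle is a \emph{quasiarc} if its closure in $\hC$ is an arc.
\end{definition}

We need only the following local, chordal form of this condition.

\begin{definition}\label{def-short}
A compact set $X\subset\hC$ \emph{has short arcs} if there is $K\ge1$ such that any $a,b\in X$ with $0<\chi(a,b)<1/K$ are the endpoints of an arc $\sigma\subset X$ with $\diam\sigma\le K\chi(a,b)$.
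\end{definition}

A single point has short arcs. The property passes to finite disjoint unions, since disjoint compact sets are a positive distance apart.

\begin{lemma}\label{lem-quasicircle}
The closure $J\subset\hC$ of a quasicircle has short arcs.
\end{lemma}

\begin{proof}
Let $a,p,b,q$ be distinct finite points, in this cyclic order on $J$. We claim that
\begin{equation}\label{eq-four}
|a-p|\,|b-q|\le M(M+1)\,|a-b|\,|p-q|.
\end{equation}
The claim is unchanged when $(a,p,b,q)$ is replaced by $(p,a,q,b)$ or by $(b,q,a,p)$. By the first symmetry we may assume $|a-b|\le|p-q|$. By the second we may assume that $p$ lies on the arc from $a$ to $b$ given by Definition \ref{def-quasi}. Then $|a-p|\le M|a-b|$ and $|b-q|\le|b-p|+|p-q|\le(M+1)|p-q|$, which gives \eqref{eq-four}.

Dividing \eqref{eq-four} by $\br a\br b\br p\br q$ and using $\chi(p,q)\le1$, we get
\[
\chi(a,p)\,\chi(b,q)\le M(M+1)\,\chi(a,b).
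\]
By continuity this holds for all distinct $a,b\in J$ and all $p\in J_1$, $q\in J_2$, where $J_1,J_2$ are the two arcs of $J$ with endpoints $a,b$. Maximizing over $p$ and $q$ gives $\diam J_1\cdot\diam J_2\le4M(M+1)\chi(a,b)$. The larger factor is at least $\frac12\diam J$, so we may take $K=8M(M+1)/\diam J$.
\end{proof}

\section{Schwartz equivalence of quasidiscs}\label{sec-main}

We first reduce the problem to two inequalities.

\begin{lemma}\label{lem-pullback}
Let $\phi\colon U\to V$ be a conformal map between domains in $\bC$. Suppose that, for some $C>0$ and some integer $N\ge1$,
\[
\delta_U^{N}\le C\,\delta_V\circ\phi\qquad\text{and}\qquad(\delta_V\circ\phi)^N\le C\,\delta_U\qquad\text{on }U.
\]
Then $\phi$ is a Schwartz equivalence.
\end{lemma}

\begin{proof}
By the first inequality, $|\phi|\le1/(\delta_V\circ\phi)\le C\delta_U^{-N}$. On the Euclidean disc of radius $\delta_U(z)/2$ about $z\in U$ we have $\delta_U\ge\delta_U(z)/2$. Cauchy's estimates on this disc bound the $j$-th complex derivative of $\phi$ by $C_j\delta_U^{-N-j}$.

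Let $f\in\mathcal S(V)$ and $|k|\le m$, and put $n:=m(N+m+1)$. By the chain rule, $(f\circ\phi)^{(k)}$ is a finite sum of terms $(f^{(l)}\circ\phi)\cdot P$. Here $|l|\le m$, and $P$ is a product of at most $m$ partial derivatives of $\operatorname{Re}\phi$ and $\operatorname{Im}\phi$, each of order at most $m$. Thus $|P|\le C\delta_U^{-m(N+m)}=C\delta_U^{m-n}$. By the second inequality,
\[
|f^{(l)}\circ\phi|\le\|f\|_{V,Nn}\,(\delta_V\circ\phi)^{Nn}\le C\|f\|_{V,Nn}\,\delta_U^{n}.
\]
So $\|f\circ\phi\|_{U,m}\le C\|f\|_{V,Nn}$ with $C$ independent of $f$. By Lemma \ref{lem-norms}, composition with $\phi$ maps $\mathcal S(V)$ continuously into $\mathcal S(U)$. The hypothesis is symmetric, so the same argument applies to $\phi^{-1}$.
\end{proof}

The next estimate supplies both inequalities. In its proof the Jordan curve theorem is used in its usual form: the complement of a Jordan curve $\Gamma\subset\hC$ has two components, the \emph{sides} of $\Gamma$, and each has boundary $\Gamma$.

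\begin{proposition}\label{prop-key}
Let $\phi\colon U\to V$ be a conformal map between domains in $\bC$. If $\hb V$ has short arcs, then $(\delta_V\circ\phi)^N\le C\,\delta_U$ on $U$ for some $C,N>0$.
\end{proposition}

\begin{proof}
Let $K$ be the constant of Definition \ref{def-short} for $\hb V$. Fix a closed disc $D_0\subset U$, and then $\epsilon\in(0,\frac12)$ so small that
\[
\delta_U>2\epsilon\ \text{ on }D_0\qquad\text{and}\qquad\diam\phi(D_0)>2\epsilon.
\]
Let $z\in U$ and put
\[
d:=\delta_U(z),\qquad\eta:=\delta_V(\phi(z)),\qquad t(w):=\max\{\eta,\chi(w,\phi(z))\}\le1.
\]
We may assume $d<\epsilon$, since otherwise $\eta^N\le1\le d/\epsilon$ for every $N>0$. Let
\[
D:=\{x:\chi(x,z)<d\}\subset U,\qquad S_r:=\{x\in\hC:\chi(x,z)=r\}.
\]
On $D_0$ we have $\chi(\cdot,z)\ge\delta_U-d>\epsilon$. So for $d<r<\epsilon$ the circle $S_r$ separates $D$ from $D_0$.

\smallskip
\emph{Length.} We claim that for all but finitely many $r\in(d,\epsilon)$,
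\begin{equation}\label{eq-length}
\int_{\phi(U\cap S_r)}\frac{ds}{t}\ \ge\ \frac\epsilon K.
\end{equation}
Join $z$ to $D_0$ by a polygonal path $\beta$ in $U$. On each edge $\chi(\cdot,z)^2$ is a rational function of the parameter. Hence, for all but finitely many $r$, the path meets $S_r$ finitely many times, transversally and not at a vertex. Fix such an $r\in(d,\epsilon)$. The number of crossings is odd, so some component $\gamma$ of $U\cap S_r$ is crossed an odd number of times. Let $L\in(0,\infty]$ be the spherical length of $\phi(\gamma)$. If $L\ge\epsilon/K$, then \eqref{eq-length} holds because $t\le1$. Assume that $L<\epsilon/K$.

We complete $\phi(\gamma)$ to a Jordan curve $\Gamma$. If $\gamma=S_r$, let $\Gamma=\phi(\gamma)$. Otherwise both ends of $\gamma$ tend to points outside $U$. Having finite length, $\phi(\gamma)$ has limits $a,b$ at its ends, and $a,b\in\hb V$ because $\phi$ is a homeomorphism. Moreover $\chi(a,b)\le L<1/K$. Let $\Gamma=\phi(\gamma)\cup\sigma$, where $\sigma\subset\hb V$ is an arc from $a$ to $b$ with $\diam\sigma\le KL$, or $\sigma=\{a\}$ if $a=b$. In every case $\Gamma\cap V=\phi(\gamma)$, and $\Gamma$ lies in a closed chordal ball $B$ of radius $KL<\epsilon$.

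The path $\phi\circ\beta$ changes sides of $\Gamma$ exactly when $\beta$ crosses $\gamma$. Indeed, $\gamma$ cuts a small disc around a crossing point $x$ into two connected pieces. Their images miss $\Gamma$, and they lie in different sides because $\phi(x)$ is a boundary point of both sides. As the number of crossings is odd, the connected sets $\phi(D)$ and $\phi(D_0)$, which miss $\Gamma$, lie in different sides.

Since $\hC\setminus B$ is connected, one side of $\Gamma$ is contained in $B$. This side cannot contain $\phi(D_0)$, whose diameter exceeds $2\epsilon$. Therefore $\phi(D)\subset B$. Next, $B\not\subset V$: otherwise $\phi^{-1}(B)$ would be a compact subset of $U$ containing $D$, whereas $\overline D$ meets $\hC\setminus U$. So $B$ contains the point $\phi(z)$, a point outside $V$, and the curve $\phi(\gamma)$. It follows that $t\le\diam B\le2KL$ on $\phi(\gamma)$. The integral in \eqref{eq-length} is then at least $L/(2KL)\ge\epsilon/K$, as claimed.

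\smallskip
\emph{Area.} At $x\in U$ the map $\phi$ multiplies spherical length by the factor $\lambda(x)=|\phi'(x)|\br x^2/\br{\phi(x)}^2$, and spherical area by $\lambda(x)^2$. Let $\rho:=\lambda/(t\circ\phi)$ on $U$ and $\rho:=0$ elsewhere. Use polar coordinates \eqref{eq-polar} about $z$. By \eqref{eq-length} and the Cauchy--Schwarz inequality,
\[
\frac{\epsilon^2}{K^2}\le\Bigl(\int_{S_r}\rho\,ds\Bigr)^2\le2\pi r^2\int_0^{2\pi}\rho(r,\theta)^2\,d\theta .
\]
Divide by $r$ and integrate over $d<r<\epsilon$. Then change variables by $\phi$ and use polar coordinates about $\phi(z)$:
\begin{align*}
\frac{\epsilon^2}{K^2}\log\frac\epsilon d&\le2\pi\int_U\rho^2\,dA=2\pi\int_V\frac{dA}{t^2}\\
&\le4\pi^2\int_0^1\frac{r\,dr}{\max\{\eta,r\}^2}=4\pi^2\Bigl(\frac12+\log\frac1\eta\Bigr).
\end{align*}
With $N:=(2\pi K/\epsilon)^2$, this says that $\eta^N\le e^{N/2}\epsilon^{-1}d$.
\end{proof}

\begin{theorem}\label{thm-main}
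Let $U,V\subset\bC$ be domains such that $\hb U$ and $\hb V$ have short arcs. Then every conformal map $\phi\colon U\to V$ is a Schwartz equivalence. In particular, all quasidiscs, bounded or unbounded, are Schwartz equivalent to one another.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop-key} to $\phi$ and to $\phi^{-1}$. Since $\delta_U,\delta_V\le1$, the two exponents may be increased to a common integer. Lemma \ref{lem-pullback} now gives the first assertion.

Let $U$ be a quasidisc and let $J$ be the closure of $\partial U$ in $\hC$. Then $\hb U$ is $J$ or $J\cup\{\infty\}$, so it has short arcs by Lemma \ref{lem-quasicircle}. Quasidiscs are simply-connected proper subdomains of $\bC$, so the Riemann mapping theorem provides a conformal map between any two of them.
\end{proof}

\section{Exterior domains, quasiarc domains and circle domains}\label{sec-other}

We now deduce \cite[Theorems 4.3, 5.3, 5.5 and 6.1]{PS} from Theorem \ref{thm-main}.

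\begin{corollary}\label{cor-arcs}
Let $U\subset\bC$ be a domain. Assume that $\partial U$ is a quasiarc, or that $U$ is unbounded and $\partial U$ is a bounded quasicircle. Then $U$ is Schwartz equivalent to $\bD$ if $\partial U$ is unbounded, and to $\bC\setminus\overline\bD$ if $\partial U$ is bounded.
\end{corollary}

\begin{proof}
Let $X$ be the closure of $\partial U$ in $\hC$. We check that $X$ has short arcs. For a quasicircle this is Lemma \ref{lem-quasicircle}. For a quasiarc, $X$ is a subarc of a Jordan curve $J$ that has short arcs, with constant $K$ say. Of the two arcs of $J$ that join $a,b\in X$, one lies in $X$ and the other contains $J\setminus X$. Once $K\chi(a,b)<\diam(J\setminus X)$, the short one must be the former. Thus $X$ has short arcs, and so does $\hb U$, which is $X$ or $X\cup\{\infty\}$.

Let $W$ be the component of $\hC\setminus X$ containing $U$. It is simply-connected because $X$ is connected. The set $U$ is open and closed in the connected set $W\setminus\{\infty\}$, so $U=W\setminus\{\infty\}$. If $\partial U$ is unbounded, then $U=W$, and there is a Riemann map $U\to\bD$. If $\partial U$ is bounded, then $\infty\in W$, either because $U$ is unbounded or because an arc does not separate the sphere. A Riemann map $W\to\hC\setminus\overline\bD$ fixing $\infty$ then restricts to a conformal map $U\to\bC\setminus\overline\bD$. In both cases Theorem \ref{thm-main} applies.
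\end{proof}

A \emph{circle domain} is a domain in $\bC$ each of whose boundary components is a circle or a point. The last result uses Koebe's theorem \cite{Ko}: a domain in $\hC$ with finitely many boundary components can be mapped conformally onto the complement in $\hC$ of finitely many disjoint closed round discs and points.

\begin{corollary}\label{cor-koebe}
Let $U\subset\bC$ be a domain. Assume that the components of $\partial U$ are at most countably many points and finitely many quasicircles, at most one of which is unbounded. Then $U$ is Schwartz equivalent to a circle domain.
\end{corollary}

\begin{proof}
Remove the quasicircles from $\bC$, and let $W$ be the component of what remains that contains $U$. The set $E:=W\cap\partial U$ is countable and closed in $W$, so $W\setminus E$ is a domain. Since $U$ is open and closed in it, $U=W\setminus E$.

The set $\hb W$ consists of the closures of the quasicircles, which are disjoint, and possibly the point $\infty$. So it has short arcs and finitely many components. Let $\phi\colon W\to W'$ be given by Koebe's theorem. After a M\"obius transformation, $\infty$ is one of the omitted points or is interior to one of the omitted discs. Then $W'\subset\bC$ and $\hb W'$ has short arcs. By Theorem \ref{thm-main}, $\phi$ is a Schwartz equivalence.

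Put $V:=\phi(U)=W'\setminus\phi(E)$. By Definition \ref{def-schwartz}, $\mathcal S(U)$ is the subspace of $\mathcal S(W)$ of functions flat on $E$, and $\mathcal S(V)$ is the subspace of $\mathcal S(W')$ of functions flat on $\phi(E)$. Diffeomorphisms preserve flatness, so $\phi\colon U\to V$ is a Schwartz equivalence (compare \cite[Lemma 5.6]{PS}).

Finally, $\partial V$ is the union of finitely many disjoint circles and a countable set. A connected set with more than one point is uncountable near each of its points. So every component of $\partial V$ is a point or one of the circles.
\end{proof}

\end{document}
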